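\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf proof:}\par}{\hfill$\square$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\sloppy

\begin{center}
{\large\bf Topological expansion of the $O(n)$ loop model on non-orientable surfaces and the KPZ string susceptibility formula}
\end{center}
\begin{center}
Claude\\
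Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}:
We compute the generating functions of the $O(n)$ loop model, $0<n<2$, on random maps drawn on any non-orientable surface.
We deduce the KPZ string susceptibility formula for all those surfaces, in the dense and dilute phases, which include the critical Ising model. The amplitudes of the projective plane and of the Klein bottle are found in closed form.
\end{center}

\section{Introduction}

Random maps carrying a statistical model are the lattice version of two-dimensional quantum gravity coupled to matter. A basic prediction of the continuum theory, due to Knizhnik, Polyakov and Zamolodchikov \cite{KPZ}, David \cite{David}, and Distler and Kawai \cite{DK}, concerns the partition function at fixed area. For critical matter of central charge $c$, the maps with $v$ vertices on a closed surface of Euler characteristic $\chi$ should have total weight
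\begin{equation}\label{kpz}
Z_\chi(v)\sim {\rm const}\cdot t_c^{-v}\,v^{-1+(\gamma-2)\chi/2},
\qquad
\gamma=\frac{c-1-\sqrt{(1-c)(25-c)}}{12}.
\end{equation}

The standard testing ground is the $O(n)$ loop model \cite{Kostov,GK}. Throughout the paper we write
\begin{equation}
n=2\cos\pi\nu,\qquad 0<\nu<\tfrac12 .
\end{equation}
The model has a dense phase, $\theta=1-\nu$, and a dilute phase, $\theta=1+\nu$, with $c=1-6\nu^2/\theta$. The dilute phase at $n=1$ is the critical Ising model \cite{BK}. On orientable surfaces the model was solved in \cite{EK,BE,BBG}. Its large volume asymptotics were studied in \cite{BBD} for planar maps, and in \cite{BGF} for all orientable topologies.

\bigskip

{\bf Non-orientable surfaces}

Formula (\ref{kpz}) makes no reference to an orientation. For maps without matter, it was proved on all surfaces by Bender and Canfield \cite{BC}. The constants are then governed by the real symmetric 1-matrix model \cite{BN,HM,GM,Carrell}, and the counting of such maps has recently been refined in \cite{CGGO}. Nakayama \cite{Nak} compares the non-orientable amplitudes of pure gravity with Liouville theory, and asks for the extension to unitary minimal matter.

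Much less is known in the presence of matter. Loop equations for the real symmetric 2-matrix model are given in \cite{BEMP}, and the existence of topological expansions for interacting $\beta$-ensembles, away from criticality, is proved in \cite{BGK}. To our knowledge, (\ref{kpz}) has not been proved for critical loops or critical Ising spins on any non-orientable surface. The orientable analysis rests on a residue formula at the branch points. A crosscap brings in the logarithm of the spectral density along the whole cut, and it also allows loops which have only one side.

\bigskip

Here we prove (\ref{kpz}) on every non-orientable surface, in both phases and for all $0<n<2$. The constant is strictly positive, and it is universal up to one scale factor (theorem \ref{thmain}). We compute it for the projective plane and the Klein bottle. In particular, the probability that a large map of the projective plane carries a one-sided loop tends to
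\begin{equation}
\frac{n}{n+\sqrt{2-n}\,\cot\frac{\pi\nu}{2\theta}} .
\end{equation}
We do not treat the generic critical points, where the loops remain small.

The planar solution which we use is that of \cite{GK,EK,BBG}. We remove the unknown regular part of the loop equations with a Cauchy kernel, by induction on the topology, as in \cite[appendix B]{EO}. We keep contour integrals in place of residues, as Chekhov and Eynard did for $\beta$-ensembles \cite{CE}. The main work is to control those integrals at the critical point, and to show that their limits do not vanish.

\section{Loop decorated maps on arbitrary surfaces}

A map is a connected graph embedded in a closed surface, orientable or not, whose faces are discs. Maps are considered up to homeomorphism. A flag is a side of an edge together with a direction, so that each edge has 4 flags. A {\bf decorated map} carries a family of disjoint cycles of the dual graph, called loops, which visit only triangles. A loop is one-sided if it has a M\"obius strip as a neighbourhood, and two-sided otherwise. The weight of a decorated map is the product of
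\begin{itemize}
\item $t$ per vertex, and $h>0$ per visited triangle,
\item $t_j\geq0$ per unvisited face of degree $j$, where $3\leq j\leq d$,
\item $n$ per two-sided loop, and $m\geq 0$ per one-sided loop.
\end{itemize}
The usual model has $m=n$. For $\chi\leq1$, we define $Z_\chi(v)$ by
\begin{equation}
\sum_v Z_\chi(v)\,t^v=\sum \frac{\rm weight}{\#{\rm Aut}},
\end{equation}
where the sum runs over the decorated maps of the non-orientable surface of Euler characteristic $\chi$.

Write $\chi=2-2g$ with $g\in\frac12\mathbb N$. A boundary is a labelled unvisited face, of any degree and of weight 1, with a marked flag. Let $T^{(g)}_{\ell_1,\dots,\ell_k}$ be the total weight of the decorated maps with $k$ boundaries of degrees $\ell_i\geq 1$. We also set $T^{(0)}_0=t$. It is useful to treat two ensembles together: for $\eps=1$ we count all surfaces, and for $\eps=0$ only the orientable ones. The symbol $\Delta$ denotes the value at $\eps=1$ minus the value at $\eps=0$.

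We use two variables $z$ and $x$, always related by
\begin{equation}
z=x+z_h,\qquad z_h=\frac1{2h},
\end{equation}
and we define
\begin{equation}
W^{(g)}_k(x_1,\dots,x_k)=\sum_{\ell_1,\dots,\ell_k}\frac{T^{(g)}_{\ell_1,\dots,\ell_k}}{\prod_i z_i^{\ell_i+1}},
\qquad
V(x)=\frac{z^2}2-\sum_j \frac{t_j}{j}z^j .
\end{equation}
By Euler's relation, $\sum\ell_i\leq2(v+k-\chi)$ and there are at most $3(v+k-\chi)$ edges. The number of maps on a given surface is at most exponential in the number of edges \cite{BC}. Hence $W^{(g)}_k$ converges for small $t$ and $|z_i|>C\sqrt t$.

Consider a map without boundary, with $e_0$ uncrossed edges and $f_0$ unvisited faces. There are as many crossed edges as visited triangles, so that
\begin{equation}\label{euler}
v-\chi=e_0-f_0 .
\end{equation}
An uncrossed edge can be opened into a boundary of degree 2. Therefore, integrating on a large circle, we have for $v\geq2$:
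\begin{equation}\label{defF}
(v-\chi)Z_\chi(v)=[t^v]\,\cF_g,
\end{equation}
where
\[
\cF_g=\Delta\Big(\frac{T_2^{(g)}}4-\sum_j\frac{t_jT^{(g)}_j}{2j}\Big)=\frac1{4\pi i}\oint V\,\Delta W^{(g)}_1\,dx .
\]

\subsection{Loop equations}

We write $F_1\equiv F_2$ if $F_1-F_2$ has no pole at $z=0$, order by order in $t$. Let $J=\{x_1,\dots,x_k\}$. Omitting the lower indices, we have:
\begin{align}
V'(x)W^{(g)}(x,J)\equiv{}&
\sum_{\substack{g_1+g_2=g\\ I\subset J}}W^{(g_1)}(x,I)\Big(W^{(g_2)}(x,J\setminus I)+nW^{(g_2)}(-x,J\setminus I)\Big)\notag\\
&+\frac{1+\eps}2\Big(W^{(g-1)}(x,x,J)+nW^{(g-1)}(x,-x,J)\Big)\notag\\
&+2\sum_{j}\frac{W^{(g)}(x,J\setminus x_j)}{(x-x_j)^2}
-\eps\Big(\partial_x+\frac m{2x}\Big)W^{(g-\frac12)}(x,J).\label{loop}
\end{align}

To see this for $\eps=1$, take the coefficient of $z^{-\ell}$, and look at what is glued to the marked side of the first boundary, of degree $\ell$.

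$\bullet$ An unvisited inner face gives the terms $t_j$ of $V'$.

$\bullet$ Another side of the same boundary, glued without twist, leaves two boundaries of total degree $\ell-2$. This gives the terms without $n$ in the first two lines. With a twist there are $\ell-1$ choices, each leaving one boundary of degree $\ell-2$. This gives $-\partial_x$.

$\bullet$ Another boundary, of degree $\ell_j$, can be glued in $2\ell_j$ ways. This gives the sum over $j$.

$\bullet$ For a visited triangle, we remove the whole ring of triangles visited by its loop. Suppose first that the loop is two-sided, with $j\geq1$ uncrossed sides on the border containing the marked side, and $j'\geq0$ on the other border. There are $\binom{j+j'-1}{j'}$ such rings, and they leave two boundaries of degrees $\ell+j-2$ and $j'$. A one-sided ring of $j$ triangles can be chosen in $2^{j-1}$ ways, and leaves one boundary of degree $\ell+j-2$. The terms in $n$ and $m$ follow from
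\begin{equation}\label{rings}
\sum_{j\geq1}\binom{j+j'-1}{j'}h^{j+j'}z^{j-1}=\frac1{(z_h-x)^{j'+1}},
\qquad
\sum_{j\geq1}2^{j-1}h^jz^{j-1}=-\frac1{2x}.
\end{equation}

For $\eps=0$ the twisted gluings and the one-sided rings are absent. When two new boundaries lie on the same component, only one of their two relative orientations is allowed, whence the factor $\frac12$.

\medskip

Set $W=W^{(0)}_1$ and
\begin{equation}
y=V'(x)-2W(x)-nW(-x).
\end{equation}
For $(g,k)\neq(0,0)$, let $\cQ^{(g)}_{k+1}(x,J)$ be the right hand side of (\ref{loop}), without the two terms $(g_1,I)=(0,\emptyset)$ and $(g_1,I)=(g,J)$. Since $W\equiv-y/2$, the loop equation becomes
\begin{equation}\label{lin}
y\,\Big(W^{(g)}_{k+1}(x,J)+\frac n2W^{(g)}_{k+1}(-x,J)\Big)\equiv\cQ^{(g)}_{k+1}(x,J).
\end{equation}

\subsection{The spectral curve}\label{seccurve}

Nothing in this subsection depends on $m$ or $\eps$. Write
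\[
V'(x)-nW(-x)=z-\sum_{j\geq1}\tilde t_jz^{j-1}.
\]
The $\tilde t_j$ are series in $t$ with nonnegative coefficients, and $\tilde t_j\geq nh^jt$. By the gasket decomposition \cite{BBG}, $W$ counts ordinary planar maps with face weights $\tilde t_j$.

We use the classical solution of that problem, see for instance \cite{BG}. There are two series $R\geq t$ and $S\geq nht$, with nonnegative coefficients and no constant term, such that the following holds. If $\Pi_\ell=[w^0](w+S+R/w)^\ell$, then
\begin{equation}\label{onecut}
y=M(z)\sqrt{(z-S)^2-4R},\qquad
M(z)=1-\sum_{j\geq2}\tilde t_j\sum_{i=0}^{j-2}z^i\,\Pi_{j-2-i},
\end{equation}
and $t\,\Pi_\ell$ counts the ordinary maps with a boundary of degree $\ell$ and a marked vertex. In particular $T^{(0)}_\ell\leq t\,\Pi_\ell\leq t\,\partial_tT^{(0)}_\ell$ coefficientwise.

Let $z_\pm=S\pm2\sqrt R$, $a=z_h-z_+$ and $b=z_h-z_-$. We say that $t>0$ is {\bf regular} if $R$ and $S$ converge, with $a>0$, at some $t'>t$. Small values of $t$ are regular.

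\begin{lemma}\label{lemM}
For regular $t$, the function $W$ is holomorphic outside the cut $x\in[-b,-a]$. Moreover $M(z_+)>0$, and
\begin{equation}\label{boundM}
\Re M(z)\geq M(z_+)+nh^3t\,(z_+-|z|)\qquad\hbox{for }|z|\leq z_+ .
\end{equation}
\end{lemma}

\begin{pf}
Since $\Pi_\ell\leq z_+^\ell$, the series $W(x)$ converges for $|z|>z_+$, while $W(-x)$ and $M$ converge for $|z|<2z_h-z_+$. Then (\ref{onecut}) continues $W$ up to the cut. As $W$ decreases for $z>z_+$, we have $M(z_+)\geq0$.

The series $1-M$ has nonnegative coefficients in $z$ and $t$, and it contains the term $nh^3tz$. This gives (\ref{boundM}). It also shows that $M(z_+)$ decreases strictly with $t$, so that $M(z_+)>0$.
\end{pf}

We parametrize the cut plane by
\begin{equation}
x(s)=B\sum_{j\ {\rm odd}}\sech(s-jL),\qquad a=x(0),\quad b=x(L).
\end{equation}
This is Jacobi's function dn, up to affine changes of variables. It is even and $2L$-periodic, it satisfies $x(s+i\pi)=-x(s)$, and it has poles at $L\pm i\pi/2$. The map $(B,L)\mapsto(a,b)$ is an analytic diffeomorphism from $(0,\infty)^2$ onto $\{0<a<b\}$.

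The functions of $x$ outside the cut are the even $2L$-periodic functions on the strip $|\Im s|<\pi$. Near the cut we write $s=\tau+i\pi$. The functions of $x$ which are holomorphic across the cut are the even $2L$-periodic functions of $\tau$. By lemma \ref{lemM}, $y(\tau)$ is odd and $2L$-periodic, and its real zeroes are the points of $L\mathbb Z$, all simple.

We shall often use the following uniqueness property.

\medskip
\noindent{\bf (U)} {\it Let $F$ be holomorphic on $|\Im s|\leq\pi$, and either $2L$-periodic or exponentially decaying. If $F(s+i\pi)+F(s-i\pi)=\pm nF(s)$, then $F=0$.}
\medskip

\noindent Indeed, the equation multiplies the Fourier mode $e^{iks}$ by $2\cosh\pi k\mp n\neq0$.

Let $P$ be the polynomial such that $2P(x)+nP(-x)=V'(x)$, and let $\phi(s)=(W-P)(x(s))$. The oddness of $y$ means that
\begin{equation}\label{eqphi}
\phi(\tau+i\pi)+\phi(\tau-i\pi)=-n\phi(\tau),\qquad y(\tau)=\phi(\tau-i\pi)-\phi(\tau+i\pi).
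\end{equation}
The function $\lambda(s)=\sinh\nu s/\sinh s$ solves the first equation, it is regular at $0$, and it has a simple pole at $i\pi$. Hence there is a unique combination
\begin{equation}
\psi(\sigma)=\sum_{j=0}^{d-2}\alpha_j\Big(\lambda^{(j)}(\tfrac{i\pi}2+\sigma)+\lambda^{(j)}(\tfrac{i\pi}2-\sigma)\Big)
\end{equation}
such that $\psi(\sigma)+P(x(L+\sigma))$ is regular at $\sigma=\pm i\pi/2$. The $\alpha_j$ are holomorphic in $B$ and in $q=e^{-2L}$, including at $q=0$. By (U),
\begin{equation}\label{images}
\phi(s)=\sum_{j\ {\rm odd}}\psi(s-jL),\qquad
y(\tau)=\sum_{j\ {\rm odd}}\eta(\tau-jL),
\end{equation}
where $\eta(\sigma)=\psi(\sigma-i\pi)-\psi(\sigma+i\pi)$.

\subsection{Solution of loop equations}

Define
\begin{equation}\label{kappa}
\kappa(s)=\frac{\sinh(1-\nu)s}{\sin\pi\nu\,\sinh s},
\qquad\hbox{so that}\qquad
\int_{\mathbb R}\kappa(s)e^{iks}ds=\frac{2\pi}{2\cosh\pi k-n},
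\end{equation}
and
\begin{equation}
K_\infty(s,\tau)=\frac{\kappa(\tau-s)-\kappa(\tau+s)}{2\pi},
\qquad
K(s,\tau)=\sum_{j\in\mathbb Z}K_\infty(s,\tau+2jL).
\end{equation}
Let $\cC_\delta$ be the segment from $-L-i\delta$ to $L-i\delta$, with $\delta>0$ small. Its image by $x=x(\tau+i\pi)$ goes once counterclockwise around the cut. For $(g,k)\neq(0,1)$, let
\[
\omega^{(g)}_k(s_1,\dots,s_k)=W^{(g)}_k(x(s_1),\dots,x(s_k))\prod_j x'(s_j).
\]

\begin{theorem}\label{threc}
Let $t$ be regular and $(g,k)\neq(0,0)$. Then $W^{(g)}_{k+1}$ converges when all its variables satisfy $|z|>z_+$, and it extends holomorphically outside the cut. If $s,s_1,\dots,s_k$ have imaginary parts in $(-\pi+\delta,\pi-\delta)$, then
\begin{equation}\label{rec}
\omega^{(g)}_{k+1}(s,s_1,\dots,s_k)=\prod_jx'(s_j)\int_{\cC_\delta}\frac{K(s,\tau)}{y(\tau)}\,\cQ^{(g)}_{k+1}(x,J)\,dx ,
\end{equation}
where $x=x(\tau+i\pi)$ and $x_j=x(s_j)$.
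\end{theorem}

\begin{pf}
The kernel has two properties. First, $K/y$ is even, periodic and holomorphic for $|\Im\tau|\leq\delta$. Thus a function which is holomorphic across the cut contributes nothing to the integral. Second, if $\omega$ is odd, $2L$-periodic and holomorphic on $|\Im s|<\pi$, then
\begin{equation}\label{inv}
\int_{\cC_\delta}K(s,\tau)\Big(\omega(\tau+i\pi)-\frac n2\,\omega(\tau)\Big)d\tau=\omega(s).
\end{equation}
It suffices to check this for $\omega=\sin ks$, $k\in\pi\mathbb Z/L$. The odd part of the bracket is then $(\cosh\pi k-\frac n2)\sin k\tau$, and (\ref{inv}) follows from (\ref{kappa}).

We now use induction on $2g+k$. Take first $t$ small and $x_1,\dots,x_k$ large. Choose a small disc around $z=0$, independent of $t$, on which $M\neq0$. Equation (\ref{lin}) says that the difference of its two sides, defined near the boundary circle, extends holomorphically to the disc. By the induction hypothesis, $\cQ^{(g)}_{k+1}$ is holomorphic on the disc minus the cut. Dividing by $y$, so is $W^{(g)}_{k+1}$. As $W^{(g)}_{k+1}=O(x^{-2})$ at infinity, we may apply (\ref{inv}), and we obtain (\ref{rec}).

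The right hand side of (\ref{rec}) is holomorphic in all the $s$ variables, and analytic in $t$ on the whole regular interval. By Pringsheim's theorem, the series $T^{(g)}_{\ell,\ell_1,\dots,\ell_k}$ converge on that interval, and they are the Laurent coefficients of the function given by (\ref{rec}).
\end{pf}

In particular, for every regular $t$, the difference of the two sides of (\ref{lin}) is holomorphic across the cut.

\subsection{Examples, first few terms}

The disc function $W$ occurs in $\cQ^{(g)}_{k+1}$ in only two cases, and there we may replace it by $-y/2$.

\medskip
{\bf Example: the M\"obius strip.}
\begin{equation}\label{mobius}
\omega^{(1/2)}_1(s)=\frac\eps2\int_{\cC_\delta}K(s,\tau)\,U(\tau)\,d\tau,
\qquad
U(\tau)=\frac{y'(\tau)}{y(\tau)}+\frac m2\,\frac{x'(\tau)}{x(\tau)} .
\end{equation}

\medskip
{\bf Example: the cylinder.}
\begin{equation}\label{cyl}
\omega^{(0)}_2(s,s_1)=\int_{\cC_\delta}K(s,\tau)\,\cB(\tau,s_1)\,d\tau,
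\qquad
\cB(\tau,s_1)=\frac{x'(\tau)x'(s_1)}{(x(\tau)+x(s_1))^2}.
\end{equation}
With $D(s)=\frac14\sech^2(s/2)$, we have
\begin{equation}\label{Bsum}
\cB(\tau,s_1)=\sum_{j\in\mathbb Z}\big(D(\tau-s_1+2jL)-D(\tau+s_1+2jL)\big),
\end{equation}
because both sides are odd elliptic functions of $\tau$ with the same polar parts.

\subsection{Conclusion of section 2}

Theorem \ref{threc} and equation (\ref{defF}) compute the generating function of any surface by finitely many integrations. The weights of the faces enter only through $x$ and $y$. We now let the cut reach the point $x=0$, where it meets its mirror image.

\section{Proof of the string susceptibility formula}

\begin{definition}
The weights $(n,h,t_3,\dots,t_d)$ are {\bf non-generic} if there is $t_c>0$ at which $R$ and $S$ converge and $a=0$.
\end{definition}

The regular values of $t$ are then $0<t<t_c$. Lemma \ref{lemcrit} below shows that, at $t=t_c$, the function $y$ vanishes at $x=0$ like $|x|^\theta$, with either $\theta=1-\nu$ (dense weights) or $\theta=1+\nu$ (dilute weights). We set
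\begin{equation}
p=1+\theta-\nu,\qquad\gamma=-\frac{2\nu}p .
\end{equation}
Thus $\gamma=-\nu/(1-\nu)$ for dense weights and $\gamma=-\nu$ for dilute weights, as in (\ref{kpz}). Our main result is:

\begin{theorem}\label{thmain}
For non-generic weights, there is $\Lambda>0$, independent of $\chi$ and $m$, such that for every $\chi\leq1$ and $m\geq0$, as $v\to\infty$:
\begin{equation}
\boxed{\ Z_\chi(v)\sim C_\chi(\theta,m)\ \Lambda^\chi\ t_c^{-v}\ v^{-1+(\gamma-2)\chi/2}\ }
\end{equation}
The constant $C_\chi(\theta,m)$ is strictly positive, and depends only on $\chi$, $\theta$ and $m$.
\end{theorem}

Both phases do occur:

\begin{proposition}\label{proptri}
For triangulations ($d=3$), let $\varrho_c=1+\sqrt{(2-n)/(6+n)}$. The weights are dense if $0\leq t_3/h<\varrho_c$, and dilute if $t_3/h=\varrho_c$.
\end{proposition}

This is the classical phase diagram \cite{GK,BBG}. Its usual derivation leaves a step open, as explained in \cite{Kor}. We therefore give a proof in appendix B. For the rigid and the fully packed models, see \cite{Budd} and \cite{BDS}.

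\subsection{Preliminaries}

We need complex values of $t$. From now on, $L\to\infty$ means that $\Re L\to+\infty$ with $\Im L$ bounded. The {\bf height} of a point $s$ is $\Im s-\Re s\,\Im L/\Re L$. Thus $\cC_\delta$ has height $-\delta$, and its slope tends to $0$.

\begin{lemma}\label{lemcrit}
For non-generic weights, $L\to\infty$ and $B\to B_c>0$ as $t\uparrow t_c$. Let $\psi_c$ and $\eta_c$ be the functions $\psi$ and $\eta$ at $(B,q)=(B_c,0)$.

\smallskip
(i) The only real zero of $\eta_c$ is a simple zero at $0$. There are $\theta\in\{1-\nu,1+\nu\}$ and $Y>0$ such that $\eta_c(\sigma)\sim-\frac i2Ye^{-\theta\sigma}$ as $\Re\sigma\to+\infty$.

\smallskip
(ii) $B$ and $t$ extend holomorphically to large complex $L$, with $t\to t_c$ and $B=B_c+O(e^{-2(1-\nu)L})$. Uniformly for $-1\leq\Re\tau\leq\Re L+1$ and heights in $[-1,1]$,
\begin{equation}\label{estxy}
\begin{aligned}
y(\tau)&=\eta_c(\tau-L)\,(1-e^{-2\theta\tau})+o\big(e^{\theta(\tau-L)-2\nu\tau}\big),\\
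x(\tau)&=B_c\sech(\tau-L)\,(1+e^{-2\tau})+o\big(e^{\tau-L-2\nu\tau}\big).
\end{aligned}
\end{equation}

(iii) With $\cN=4B_cYe^{-(1+\theta)L}$, we have
\begin{equation}\label{dtdL}
p\,(t_c-t)\sim\frac{dt}{dL}\sim\frac{\theta\,\cN e^{\nu L}}{8\sin(\pi\nu/2)} .
\end{equation}
\end{lemma}

The proof is in appendix A. By (\ref{dtdL}), $\ln(t_c-t)={\rm const}-pL+o(1)$. Hence $L$ is a holomorphic function of $t$ in a neighbourhood of $t_c$ slit along $t\geq t_c$, and
\begin{equation}\label{defLambda}
\cN\sim\Lambda\,(1-t/t_c)^{1-\gamma/2}.
\end{equation}
This defines $\Lambda>0$.

The estimates (\ref{estxy}) can be differentiated, by Cauchy's formula. By (i) and Rouch\'e's theorem, there is $\delta_0>0$ such that for large $L$, at heights in $[-\delta_0,\delta_0]$, the function $x$ has no zero, while $y$ and $x'$ have only simple zeroes, at $L\mathbb Z$. Therefore the recursion (\ref{rec}) continues $\omega^{(g)}_k$ holomorphically to large complex $L$, for arguments of height in $(-\pi,\pi)$.

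For fixed $0<\delta<\delta_0$, the same estimates show that on $\cC_\delta$
\begin{equation}\label{bounds}
|y\,x'|\geq C^{-1}|\cN|\,e^{(1+\theta)|\Re\tau|},
\qquad
\Big|\frac{y'}y\Big|+\Big|\frac{x'}x\Big|+\Big|\frac{x''}{x'}\Big|\leq C,
\end{equation}
and that, locally uniformly,
\begin{equation}\label{limxy}
e^Lx(\tau)\to4B_c\cosh\tau,\qquad e^{\theta L}y(\tau)\to iY\sinh\theta\tau .
\end{equation}

\medskip

The proof of theorem \ref{thmain} has three steps. We first show that all correlators have a scaling limit. We then read the singularity of $\cF_g$ from that limit. Finally we show that the coefficient of the singularity is not zero.

\subsection{Definition of the scaling correlators}

We define $\Omega^{(g)}_k$ by the equations (\ref{mobius}), (\ref{cyl}) and (\ref{rec}), with
\begin{equation}
x(s)=\cosh s,\qquad y(\tau)=i\sinh\theta\tau,\qquad K=K_\infty,\qquad\cC_\delta=\mathbb R-i\delta .
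\end{equation}
They depend only on $\theta$, $m$ and $\eps$. Theorem \ref{thscaling} shows that the integrals converge. In this limit we write $\xi$, $w^{(g)}_k$ and $Q^{(g)}_k$ in place of $x$, $W^{(g)}_k$ and $\cQ^{(g)}_k$. The contour $\xi=-\cosh\tau$ surrounds the cut $(-\infty,-1]$.

For example, $U=\theta\coth\theta\tau+\frac m2\tanh\tau$. Then (\ref{kappa}) at $k=0$ shows that, for $\eps=1$,
\begin{equation}\label{defr}
\Omega^{(1/2)}_1(s)\to r:=\frac{\theta+m/2}{2-n}\qquad\hbox{as }\Re s\to+\infty,
\end{equation}
exponentially fast and uniformly on closed substrips of $|\Im s|<\pi$.

We also define
\begin{equation}\label{defc}
\Phi(\xi)=\frac{\sinh\nu\tau}{\sinh\theta\tau},
\qquad
c_g=\frac1{2\pi i}\int_{\cC_\delta}\Phi(\xi)\,\Delta Q^{(g)}_1(\xi)\,d\xi\quad(g\geq1),
\end{equation}
and
\begin{equation}\label{chalf}
c_{1/2}=-\frac14\Big(\cot\frac{\pi\nu}{2\theta}+\frac m{\sqrt{2-n}}\Big).
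\end{equation}

\subsection{Theorems}

\begin{theorem}\label{thscaling}
For $(g,k)\neq(0,1)$, we have $\cN^{2g-2+k}\omega^{(g)}_k\to\Omega^{(g)}_k$ locally uniformly as $L\to\infty$. If $2g-2+k>0$, then
\begin{equation}\label{boundomega}
\big|\cN^{2g-2+k}\,\omega^{(g)}_k(s_1,\dots,s_k)\big|\leq C\prod_je^{-\nu|\Re s_j|}
\end{equation}
for $|\Re s_j|\leq\Re L$ and heights in a compact subset of $(-\pi,\pi)$.
\end{theorem}

\begin{pf}
In (\ref{rec}), write $u=|\Re\tau|$, $u_0=|\Re s|$ and $u_j=|\Re s_j|$. For $\delta$ small enough, the definition of $K$ and (\ref{Bsum}) give
\begin{equation}
|K(s,\tau)|\leq Ce^{-\nu|u-u_0|},\qquad|\cB(\tau,s_j)|\leq Ce^{-|u-u_j|}.
\end{equation}
By (\ref{bounds}), (\ref{limxy}) and dominated convergence, the integrals (\ref{mobius}) and (\ref{cyl}) tend to $\Omega^{(1/2)}_1$ and $\Omega^{(0)}_2$. They also satisfy
\begin{equation}\label{unstable}
|\omega^{(1/2)}_1(s)|\leq C,\qquad|\omega^{(0)}_2(s,s_1)|\leq Ce^{-\nu|u_0-u_1|}.
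\end{equation}

For the other correlators we use induction on $2g+k$. The expression
\begin{equation}\label{source}
\cN^{2g-2+k}\ \cQ^{(g)}_{k+1}(x,J)\ x'(\tau)^2\prod_jx'(s_j)
\end{equation}
is a finite sum of products of at most two factors, with coefficients which are bounded by (\ref{bounds}). Each factor is either $\cB(\tau,s_j)$, or an earlier correlator with its own power of $\cN$, or the $\tau$-derivative of such a correlator. Each $s_j$ occurs in exactly one factor.

By (\ref{unstable}), the induction hypothesis and Cauchy's formula, a factor which contains the variables $(s_j)_{j\in I}$ is $O(e^{\nu u}\prod_{j\in I}e^{-\nu u_j})$. Since $K=O(e^{\nu(u-u_0)})$, the integrand of $\cN^{2g-1+k}\omega^{(g)}_{k+1}$ is bounded by
\begin{equation}\label{dom}
C\,e^{(3\nu-1-\theta)u}\prod_{j=0}^ke^{-\nu u_j}.
\end{equation}
Now $3\nu-1-\theta\leq4\nu-2<0$. Integration gives (\ref{boundomega}), and dominated convergence gives the limit.
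\end{pf}

For $k=0$ all the factors in (\ref{source}) are bounded. In particular $Q^{(g)}_1=O(\xi^{-2})$ on the contour, for $g\geq1$. Moreover $e^{\nu s}K_\infty(s,\tau)\to\sinh\nu\tau/(\pi\sin\pi\nu)$ as $s\to+\infty$, so that (\ref{dom}) gives
\begin{equation}\label{tail}
\lim_{s\to+\infty}e^{\nu s}\,\Delta\Omega^{(g)}_1(s)=\frac{2c_g}{\sin\pi\nu}\qquad(g\geq1).
\end{equation}

\begin{theorem}\label{thsing}
For $g\geq\frac12$ and $\chi=2-2g$, as $L\to\infty$:
\begin{equation}
\cF_g=\delta_{g,1/2}\cdot{\rm const}+\Big(\frac{\theta\,c_g}{2\nu p}+o(1)\Big)\frac{\cN^{\chi}}{1-t/t_c}.
\end{equation}
\end{theorem}

\begin{pf}
The large circle in the definition of $\cF_g$ is a small loop around $s=L+i\pi/2$. We first show that, locally uniformly for $|\Im\sigma|<\pi$,
\begin{equation}\label{macro}
\Delta\omega^{(g)}_1(L+\sigma)=\delta_{g,1/2}\,\omega_c(\sigma)-e^{-\nu L}\cN^{1-2g}\Big(\frac{4c_g}{\sin\pi\nu}\sinh\nu\sigma+o(1)\Big),
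\end{equation}
where $\omega_c$ does not depend on $L$.

\medskip
$\bullet$ {\bf The case $g\geq1$.}
We have $K(L+\sigma,\tau)=\sum_{j\ {\rm odd}}K_\infty(\sigma,\tau-jL)$. The terms $j=\pm1$ give
\[
e^{\nu L}K(L+\sigma,\tau)\to-\frac{2\sinh\nu\sigma\,\sinh\nu\tau}{\pi\sin\pi\nu}.
\]
Then (\ref{macro}) follows from (\ref{rec}), with the domination (\ref{dom}).

\medskip
$\bullet$ {\bf The case $g=\frac12$.}
The function $U$ is odd and periodic. Unfolding the sum over $j$, and then using the symmetry $\tau\to2L-\tau$, we get
\[
\Delta\omega^{(1/2)}_1(L+\sigma)=\frac12\sum_\pm\int K_\infty(\sigma,\tau-L)\,U(\tau)\,d\tau ,
\]
where we integrate on the two half-lines $\Re\tau\leq\Re L$ of heights $\pm\delta$.

Let $U_c=\eta_c'/\eta_c-\frac m2\tanh$. If we replace $U(\tau)$ by $U_c(\tau-L)$, we can make the half-lines horizontal without crossing a pole. The result is a function $\omega_c(\sigma)$ independent of $L$.

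By (\ref{estxy}), the difference $U(\tau)-U_c(\tau-L)$ is bounded on the half-lines, it is $O(e^{-2\nu\tau})$ for $\Re\tau\geq0$, and it converges pointwise to
\[
U_0(\tau)=\frac{2\theta}{e^{2\theta\tau}-1}-\frac m{e^{2\tau}+1}.
\]
The kernel $e^{\nu L}K_\infty(\sigma,\tau-L)$ is $O(e^{\nu\tau})$, and it converges to $-e^{\nu\tau}\sinh\nu\sigma/(\pi\sin\pi\nu)$. Dominated convergence applies, and the average of the two lines is a principal value. Thus (\ref{macro}) follows from Euler's integrals:
\[
{\rm p.v.}\int_{\mathbb R}e^{\nu\tau}U_0(\tau)\,d\tau=-\pi\cot\frac{\pi\nu}{2\theta}-\frac{\pi m}{2\sin(\pi\nu/2)}=4\pi c_{1/2}.
\]

$\bullet$ {\bf Integration against $V$.}
On the small loop, we may replace $x(L+\sigma)$ by $x=B_c\sech\sigma$, because the error is $O(e^{-2(1-\nu)L})=o(e^{-\nu L})$. Near $x=\infty$, set $\Psi(x)=\cosh\nu\sigma$ and
\[
\tilde\Psi(x)=2\Psi(x)-n\Psi(-x)=2i\sin\pi\nu\,\sinh\nu(\sigma-i\pi).
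\]
By parity and (\ref{eqphi}), the form $\psi_c(\sigma)\sinh\nu(\sigma-i\pi)\,dx$ has the same integral on $\mathbb R$ and on $\mathbb R+i\pi$, namely $\frac n2\int_{\mathbb R}\psi_c(\sigma)\sinh\nu\sigma\,dx$. Its residue at $i\pi/2$ therefore vanishes. Since $\psi_c=-P(x)+t_c/x+O(x^{-2})$, we obtain
\[
\frac1{2\pi i}\oint V'\Psi\,dx=\frac1{2\pi i}\oint P\,\tilde\Psi\,dx=t_c\,\tilde\Psi(\infty)=(2-n)\,t_c\cos\frac{\pi\nu}2 .
\]
We have $\sinh\nu\sigma\,d\sigma=d\Psi/\nu$. After an integration by parts, (\ref{macro}) gives
\[
\cF_g=\delta_{g,1/2}\cdot{\rm const}+e^{-\nu L}\cN^{1-2g}\Big(\frac{4\sin(\pi\nu/2)}\nu\,t_c\,c_g+o(1)\Big),
\]
and we conclude with (\ref{dtdL}).
\end{pf}

\begin{theorem}\label{thpos}
For every $g\geq1$, integer or half-integer, $c_g>0$.
\end{theorem}

\begin{pf}
The function $\Phi$ is meromorphic on $\mathbb C\setminus[1,\infty)$. It is bounded near $\xi=1$, and it is $O(|\xi|^{\nu-\theta})$ at infinity. In both phases, for $u>0$,
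\[
\Im\Phi(\cosh u+i0)=\frac{\sin\pi\nu\,\cos\pi\nu\,\sinh u}{|\sinh\theta(u-i\pi)|^2}>0 .
\]
If $\theta<1$ there is no pole. If $\theta>1$ there is one simple pole, at $-\cos(\pi/\theta)\in(\frac12,1)$, and $\Phi\to+\infty$ on its left. By Cauchy's formula,
\[
\Phi(\xi)=\int\frac{d\mu(\xi_0)}{\xi_0-\xi},
\]
where $\mu$ is a positive measure on $(\frac12,\infty)$, with a positive density on $(1,\infty)$. Fubini's theorem gives
\begin{equation}\label{cmu}
c_g=\int\Sigma(\xi_0)\,d\mu(\xi_0),
\qquad
\Sigma(\xi_0)=\frac1{2\pi i}\int_{\cC_\delta}\frac{\Delta Q^{(g)}_1(\xi)}{\xi_0-\xi}\,d\xi .
\end{equation}

For real $t<t_c$, the same Cauchy integral of $\Delta\cQ^{(g)}_1$ is the part with negative powers of its Laurent series on $z_+<|z|<z_h$. By (\ref{rings}), every term on the right of (\ref{loop}) has nonnegative Laurent coefficients, and they can only increase from $\eps=0$ to $\eps=1$. Let us keep only the term in $-\partial_x$. Since (\ref{source}) is bounded, we may pass to the limit, and we find for $\xi_0>\frac12$:
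\[
\Sigma(\xi_0)\geq-w'(\xi_0)\geq0,\qquad w=w^{(g-1/2)}_1\big|_{\eps=1}.
\]
As $w$ vanishes at infinity, (\ref{cmu}) shows that $c_g>0$, unless $w=0$ on $(1,\infty)$.

For $g=1$ this is excluded by (\ref{defr}). For $g>1$ we have $w\geq\Delta w^{(g-1/2)}_1$ on $(1,\infty)$. By induction $c_{g-1/2}>0$, so that the right hand side is positive near infinity, by (\ref{tail}).
\end{pf}

\begin{theorem}\label{thcircle}
The series $\cF_g$ converges for $|t|<t_c$, and it is analytic at every point $t\neq t_c$ of the circle $|t|=t_c$.
\end{theorem}

\begin{pf}
The convergence follows from theorem \ref{threc}. By (\ref{defF}), it suffices to consider $\sum Z_\chi(v)t^v$.

Call eye a ring of two triangles around a vertex of degree 2. It is a digon with two uncrossed sides, it has weight $nh^2t$, and it has the same symmetries as an edge. Collapsing an eye to an edge does not change the other rings. Thus a decorated map arises in a unique way from a map without eyes, by replacing each uncrossed edge by a chain of eyes, possibly empty. Such a chain has weight $X(t)=1/(1-nh^2t)$, and convergence forces $nh^2t_c\leq1$. The only exceptions are the closed chains of eyes on the projective plane. They contribute $\frac t4\ln X$, which has the required analyticity.

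By (\ref{euler}), the rest of the series is a sum over maps without eyes, with nonnegative coefficients, of the monomials
\[
t^vX^{e_0}=t^\chi\,(tX)^{v-\chi}\,X^{f_0}.
\]
Fix a point of the circle other than $t_c$. There is a real $t'<t_c$ such that $|X(t)|\leq X(t')$ and $|tX(t)|\leq t'X(t')$ in a neighbourhood of this point. The sum converges normally there.
\end{pf}

We can now finish the argument.

\medskip
\noindent{\bf proof of theorem \ref{thmain}:}

By theorem \ref{thcircle} and the continuation in $L$, the function $\cF_g$ is holomorphic in a disc of radius larger than $t_c$, slit along $t\geq t_c$. In such a domain, the transfer theorem \cite{FO} says that a function $\sim(1-t/t_c)^\beta$, with $\beta\notin\{0,1,2,\dots\}$, has coefficients $\sim t_c^{-v}v^{-\beta-1}/\Gamma(-\beta)$. Theorem \ref{thsing}, together with (\ref{defLambda}) and (\ref{defF}), gives the result, with
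\begin{equation}\label{Cchi}
C_\chi(\theta,m)=\frac{\theta\,c_g}{2\nu p\ \Gamma\big(1+(\gamma-2)\chi/2\big)} .
\end{equation}
For $\chi\leq0$ this is positive by theorem \ref{thpos}. For $\chi=1$, both $c_{1/2}$ and $\Gamma(\gamma/2)$ are negative.
\hfill$\square$

\subsection{Additional properties}

The first two constants are elementary.

\begin{theorem}\label{thklein}
For the projective plane and the Klein bottle:
\begin{align}
C_1(\theta,m)&=\frac{\theta}{8\nu p\,|\Gamma(\gamma/2)|}\Big(\cot\frac{\pi\nu}{2\theta}+\frac m{\sqrt{2-n}}\Big),\\
C_0(\theta,m)&=\frac1{16p}\Big(\frac{(2\theta+m)^2}{2-n}+2(1-\nu)^2-1\Big).
\end{align}
\end{theorem}

\begin{pf}
The first formula follows from (\ref{chalf}) and (\ref{Cchi}). For the second, let $w=w^{(1/2)}_1|_{\eps=1}$, and let primes denote derivatives in $\xi$. We have $\Delta Q^{(1)}_1=Q_I+Q_{II}$, with
\[
Q_I=w^2+n\,w(\xi)w(-\xi)-w'-\frac m{2\xi}\,w,
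\qquad
Q_{II}=\frac{w^{(0)}_2(\xi,\xi)+n\,w^{(0)}_2(\xi,-\xi)}2 .
\]
Let $G=\xi+\frac\theta\nu\Phi$. From $\cosh\nu\tau=\cosh(\theta-1)\tau$ we get
\begin{equation}\label{eqG}
G'+\frac{y'}y\,G=1+\theta,\qquad G(-1)=0,\qquad G'(-1)=\tfrac23(1+\theta).
\end{equation}

If $F=F_\infty/\xi+O(|\xi|^{-1-c})$ on the contour, for some $c>0$, we set
\[
\langle F\rangle=\frac1{2\pi i}\int_{\cC_\delta}\Big(F-\frac{F_\infty}\xi\Big)d\xi .
\]
Suppose moreover that $F$ is holomorphic inside the contour, except for a pole at $-1$, and that $\xi F$ is bounded at infinity there. Then $\xi F\to F_\infty$ uniformly, by Lindel\"of's theorem, and $\langle F\rangle$ is the residue at $-1$. By (\ref{Cchi}), we have to compute
\[
2p\,C_0=\langle(G-\xi)(Q_I+Q_{II})\rangle .
\]

$\bullet$ {\bf The term $Q_I$.}
By (\ref{defr}), $w\sim r/\xi$. Closing the contour on the outside, we get $\langle w\rangle=\langle-\xi w'\rangle=r$ and $\langle\xi w^2\rangle=r^2$. Using also the symmetry $\xi\to-\xi$, we get $\langle\xi w(\xi)w(-\xi)\rangle=-r^2/2$. Hence
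\[
\langle\xi Q_I\rangle=\Big(1-\frac n2\Big)r^2+\Big(1-\frac m2\Big)r .
\]
Now set
\[
\tilde w=w(\xi)+\frac n2w(-\xi)-\frac m{4\xi},\qquad w_*=\tilde w-\frac{y'}{2y}.
\]
Then $Q_I=\tilde w^2-\tilde w'$, up to a term which is holomorphic and $O(\xi^{-2})$ inside the contour.

At finite real $L$, equation (\ref{lin}) says that the analogue of $w_*\,d\xi/d\tau$ is even, periodic and holomorphic for $|\Im\tau|\leq\delta$. It is bounded on the two boundary lines uniformly in $L$, and thus also between them. Its limit is therefore even, bounded and holomorphic. Since $G(-1)=0$, it follows that $\langle Gw_*^2\rangle=0$. An integration by parts and (\ref{eqG}) give
\[
\langle GQ_I\rangle=(1+\theta)\langle\tilde w\rangle-\Big\langle G\,\frac{y'^2}{4y^2}\Big\rangle=(1+\theta)\,r-\frac{1+\theta}{24}.
\]
Therefore
\begin{equation}\label{QI}
\langle(G-\xi)Q_I\rangle=\frac{(2\theta+m)^2}{8(2-n)}-\frac{1+\theta}{24}.
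\end{equation}

$\bullet$ {\bf The term $Q_{II}$.}
By (\ref{cyl}) and (\ref{Bsum}), $\Omega^{(0)}_2(s,s_1)=2H(s-s_1)-2H(s+s_1)$, where $H=\frac1{2\pi}\kappa*D$ is even and holomorphic for $|\Im s|<2\pi$. By (\ref{kappa}),
\begin{equation}\label{eqH}
H(s+i\pi)+H(s-i\pi)-nH(s)=D(s).
\end{equation}
It follows from (U) that
\[
(4-n^2)H(s)=-2\,\frac d{ds}\frac{\cosh(1-\nu)s}{\sinh s}-\frac1{2\sinh^2(s/2)}+nD(s).
\]
Thus $(4-n^2)H(0)=\frac12-(1-\nu)^2+\frac n4$, and (\ref{eqH}) at $s=0$ gives
\[
2H(0)-nH(i\pi)=\tfrac14-\tfrac12(1-\nu)^2 .
\]
Using (\ref{eqH}) at $s=2\tau+i\pi$, we find
\[
Q_{II}=\frac1{4(\xi^2-1)^2}+\frac{H(2\tau)+H(0)-nH(i\pi)}{\xi^2-1}.
\]
This is meromorphic inside the contour, and the residue at $-1$ gives
\begin{equation}\label{QII}
\langle(G-\xi)Q_{II}\rangle=\frac{1+\theta}{24}-\frac18+\frac{(1-\nu)^2}4 .
\end{equation}
The sum of (\ref{QI}) and (\ref{QII}) is the announced value of $2p\,C_0$.
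\end{pf}

\begin{remark}\rm\small
For $n=m=1$ and $t_3=h$, every triangulation has $2^{v-\chi+1}$ loop configurations of equal weight, and we are counting plain triangulations. Here $\theta=\frac23$ and $C_0=\frac14$. The constant of the torus comes from (\ref{QII}) alone, and equals $\frac1{48}$. We recover the known ratio 12 of pure gravity \cite{Nak}.
\end{remark}

A map carries at most $2-\chi$ one-sided loops, so that $Z_\chi(v)$ and $C_\chi$ are polynomials in $m$ of degree at most $2-\chi$. Since $t_c$ and $\Lambda$ do not depend on $m$, we obtain:

\begin{corollary}
For non-generic weights, the number of one-sided loops converges in law as $v\to\infty$. The limit has generating function $u\mapsto C_\chi(\theta,um)/C_\chi(\theta,m)$. On the projective plane, the limit probability of a one-sided loop is
\begin{equation}\label{proba}
\frac m{m+\sqrt{2-n}\,\cot\frac{\pi\nu}{2\theta}} .
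\end{equation}
\end{corollary}

Consider finally Ising spins on the faces of a triangulation, with coupling constant $\beta>0$. By the high temperature expansion, the partition function is a constant per face times that of our model with $n=m=t_3=1$ and $h=\tanh\beta$. Proposition \ref{proptri} gives:

\begin{corollary}
At the critical point $e^{2\beta}=1+2\sqrt7$ of the Ising model,
\begin{equation}
Z_\chi(v)\sim C_\chi(\tfrac43,1)\,\Lambda^\chi\,t_c^{-v}\,v^{-1-7\chi/6}
\end{equation}
on every non-orientable surface. For the Klein bottle, $Z_0(v)\sim\frac5{12}\,t_c^{-v}/v$. At all lower temperatures, the exponent of $v$ is $-1-5\chi/4$.
\end{corollary}

\section{Conclusion}

We have proved the string susceptibility formula for the dense and dilute $O(n)$ models on all non-orientable surfaces. The amplitudes are given by a recursion on the curve $x=-\cosh\tau$, $y=i\sinh\theta\tau$. The same recursion gives the scaling limit of the generating functions with any number of boundaries.

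\bigskip

Several questions remain:

$\bullet$ The projective plane has no conformal modulus. We thus expect (\ref{proba}), with $m=n$, to be the probability of a one-sided loop for the conformal loop ensemble of parameter $4/\theta$ on the round projective plane. We have not proved this.

$\bullet$ Without matter, the constants $C_\chi$ are generated by a Riccati equation \cite{GM,Carrell}. We do not know whether a differential equation exists for the critical Ising model.

$\bullet$ The constant $C_0$ diverges as $n\to2$, which suggests logarithmic corrections at $n=2$.

\appendix

\section{Spectral curve near the critical point}

We prove lemma \ref{lemcrit}. From the definition of $\psi$, as $\Re\sigma\to+\infty$,
\begin{equation}\label{psiexp}
\psi(\sigma)=A_-e^{-(1-\nu)\sigma}+A_+e^{-(1+\nu)\sigma}+O(e^{-(3-\nu)\sigma}),
\end{equation}
uniformly in $\Im\sigma$ and locally uniformly in $(B,q)$. For arbitrary $B$ and $L$, define $\phi$ by (\ref{images}), and expand at $x=\infty$:
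\[
P(x)+\phi=E_0(B,L)+E_1(B,L)/x+O(x^{-2}).
\]
The actual solution has $E_0=0$ and $E_1=t$. We define $E_j(B,\infty)$ in the same way, from $\psi(\sigma)$ at $q=0$ and $x=B\sech\sigma$. By (\ref{psiexp}),
\begin{equation}\label{Elim}
E_j(B,L)=E_j(B,\infty)+O(e^{-2(1-\nu)L}).
\end{equation}

As $t\uparrow t_c$, we have $a\to0$ and $b\to B_c:=2(z_h-S(t_c))\in(0,2z_h)$. Hence $L\to\infty$ and $B\to B_c$. It follows that $E_0(B_c,\infty)=0$ and $E_1(B_c,\infty)=t_c$.

\medskip
{\bf Proof of (i).}
We have $y(L+\sigma)\to\eta_c(\sigma)$. For $\sigma>0$, this point is on the lower side of the cut. Taking the limit in (\ref{onecut}) and (\ref{boundM}), we get
\[
i\eta_c(\sigma)\geq C^{-1}(\sech\sigma)^{3/2}(1-\sech\sigma)^{1/2}\qquad(\sigma>0).
\]
As $\eta_c$ is odd, this proves the statement on its zeroes. Since $3-\nu>\frac32$, it also shows that $A_-$ and $A_+$ do not both vanish at $(B_c,0)$. We take $(\theta,A)=(1-\nu,A_-)$ if $A_-\neq0$, and $(\theta,A)=(1+\nu,A_+)$ otherwise. Then $Y=-4A\sin\pi\theta$, and $Y>0$ by the same inequality.

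\medskip
{\bf Proof of (ii).}
We first show that $\partial_BE_0(B_c,\infty)\neq0$. With $x=B\sech\sigma$, consider at $(B_c,0)$ the functions
\[
F=x'\,\partial_B\psi-\psi'\,\partial_Bx,
\qquad
\zeta(\sigma)=-\frac{\sinh(1-\nu)\sigma}{\cos(\pi\nu/2)\cosh\sigma}.
\]
Both solve the equation of (U) with the sign $+$. The function $\zeta$ has simple poles of residue $-1$ at $\pm i\pi/2$. The quotient $F/x'$ is the derivative of $P+\psi$ in $B$, at fixed $x$.

If $\partial_BE_0=0$, then (U) gives $F=\zeta\,\partial_BE_1$. But $F=O(e^{-(2-\nu)|\sigma|})$, whereas $\zeta$ decays only like $e^{-\nu|\sigma|}$. Thus $F=0$. At $\sigma=\pm i\pi$ this gives $\psi_c'(\pm i\pi)=0$, so that $\eta_c'(0)=0$. This contradicts (i).

By (\ref{Elim}) and Rouch\'e's theorem, the equation $E_0=0$ has a unique solution $B(L)$ near $B_c$. It is holomorphic, and $B-B_c=O(e^{-2(1-\nu)L})$. We set $t(L)=E_1(B(L),L)$. For real $L$ these are the actual values, by uniqueness.

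Away from the poles, we therefore have
\[
\psi(\sigma)-\psi_c(\sigma)=O\big(e^{-2(1-\nu)L}e^{-(1-\nu)|\Re\sigma|}\big).
\]
Let us measure errors in units of $e^{\theta(\tau-L)-2\nu\tau}$. Replacing $\eta$ by $\eta_c$ in (\ref{images}) costs $O(e^{-(2-4\nu)L})$. Dropping the terms $|j|\geq3$ costs $O(e^{-2(\theta-\nu)L})$. Replacing $\eta_c(\tau+L)$ by $-e^{-2\theta\tau}\eta_c(\tau-L)$ costs $e^{-2(\theta-\nu)\tau}$ times a bounded quantity, which tends to $0$ as $\Re(L-\tau)\to\infty$. Since $\nu<\frac12<\theta$, all three errors are $o(1)$. The proof for $x$ is the same.

\medskip
{\bf Proof of (iii).}
Differentiate along $B=B(L)$. For real $L$, comparing the poles and using (U), we have
\[
x'\,\partial_L\phi-\phi'\,\partial_Lx=\frac{dt}{dL}\sum_{j\ {\rm odd}}\zeta(s-jL).
\]
This extends analytically to complex $L$. At fixed $s$, we have $e^Lx\to4B_c\cosh s$ and $e^{\theta L}\phi\to2A\cosh\theta s$. These limits of holomorphic functions can be differentiated in $s$ and $L$. The two sides are thus equivalent to
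\[
\frac{\theta\,\cN}{2\sin\pi\nu}\sinh\nu s
\qquad\hbox{and}\qquad
\frac{dt}{dL}\,\frac{2e^{-\nu L}}{\cos(\pi\nu/2)}\sinh\nu s .
\]
This gives the equivalent of $dt/dL$, which is proportional to $e^{-pL}$. One integration gives that of $t_c-t$.
\hfill$\square$

\section{Non-generic weights for triangulations}

We prove proposition \ref{proptri}. We construct a critical solution of the planar equation, and compare it with $W$ by a maximum principle. The use of the pointed disc as a positive solution of the linearized equation is familiar from \cite{Budd}.

Only the ratio $\varrho=t_3/h$ matters, as one sees by rescaling $z$ and $t$. We have
\begin{equation}\label{cubic}
V'=V_0+V_1x-t_3x^2,\qquad V_1=1-\varrho,\qquad V_1^2+4t_3V_0=1 .
\end{equation}

{\bf Explicit solutions.}
At $q=0$, with $x=B\sech\sigma$, property (U) shows that
\[
\psi=x^2\big(\beta_2\cosh(1-\nu)\sigma-\beta_1\cosh(1+\nu)\sigma\big)
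\]
for some $\beta_1,\beta_2$. The condition $E_0=0$ says that $-P$ is the polynomial part of $\psi$ at $x=\infty$. With ${\sf s}=\sin\frac{\pi\nu}2$ and ${\sf c}=\cos\frac{\pi\nu}2$, this reads
\begin{align*}
t_3&=4{\sf c}^2{\sf s}\,(\beta_1+\beta_2),\\
V_1&=4{\sf s}^2{\sf c}\,B\big((1+\nu)\beta_1-(1-\nu)\beta_2\big),\\
V_0&=2{\sf c}^2{\sf s}\,B^2\big((1+\nu)^2\beta_1+(1-\nu)^2\beta_2\big).
\end{align*}
Dilute weights have $\beta_1=0$ and $\beta_2>0$. Then $V_1<0$ and $V_1^2=(2-n)/(6+n)$, by (\ref{cubic}). Thus dilute weights can only occur at $\varrho=\varrho_c$.

Conversely, take $B=1$ and a nonzero pair with $\beta_1\geq0$ and $\beta_1+\beta_2\geq0$, normalized by $V_1^2+4t_3V_0=1$. Then $V_0>0$, and $V'$ has a unique negative root $-z_h$, where its slope is $1$. This is a potential of our model. When the pair moves from $\beta_1+\beta_2=0$ to $\beta_1=0$, the ratio $\varrho$ moves continuously from $0$ to $\varrho_c$. Fix such a pair for the given $\varrho$, with $\beta_1=0$ if $\varrho=\varrho_c$.

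The functions $W^*=P+\psi$ and $G^*=\zeta/x'$ are the Stieltjes transforms of two positive measures on $[-1,0]$. Indeed, at $x=-\sech\tau$ with $\tau>0$, their densities are positive multiples of
\[
x^2\big(\beta_1\sinh(1+\nu)\tau+\beta_2\sinh(1-\nu)\tau\big)
\qquad\hbox{and}\qquad
\frac{\cosh(1-\nu)\tau}{|x|\sinh\tau}.
\]

{\bf Maximum principle.}
For $\ell\geq0$, let $\hat f(\ell)=\frac1{2\pi i}\oint e^{\ell x}f(x)\,dx$. Both $\hat W^*$ and $\hat G^*$ are positive. At infinity, $\hat G^*$ is of order $\ell^{-\nu}$, while $\hat W^*$ is of order $\ell^{-2+\nu}$ if $\beta_1>0$, and $\ell^{-2-\nu}$ if $\beta_1=0$. For regular $t$, lemma \ref{lemM} gives $0<\hat W\leq te^{-a\ell}$. Define
\begin{align*}
(f_1\star f_2)(\ell)={}&\int_0^\ell f_1(\ell')f_2(\ell-\ell')\,d\ell'\\
&+\frac n2\int_0^\infty\big(f_1(\ell+\ell')f_2(\ell')+f_2(\ell+\ell')f_1(\ell')\big)d\ell' .
\end{align*}
The function $V'W-W^2-nW(x)W(-x)$ has no jump across the cut. The same holds for $W^*$, and for the linearization at $W^*$ in the direction $G^*$. The singularities at the endpoints are integrable, so that
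\[
V'(\partial_\ell)\hat W=\hat W\star\hat W,\qquad
V'(\partial_\ell)\hat W^*=\hat W^*\star\hat W^*,\qquad
V'(\partial_\ell)\hat G^*=2\hat W^*\star\hat G^* .
\]
We use two facts, for real smooth $f$ and $0<u\leq2\hat W^*$.

\smallskip
(a) {\it If $f\geq0$, $f(0)>0$ and $V'(\partial_\ell)f\geq u\star f$, then $f>0$.}
At a zero of $f$, the left hand side would be $-t_3f''\leq0$, and the right hand side would be positive.

\smallskip
(b) {\it If $f(0)=0$, $f=o(\ell^{-\nu})$ and $V'(\partial_\ell)f=u\star f$, then $f=0$.}
Otherwise, after a change of sign, $f/\hat G^*$ has a positive maximum $C$. Then $C\hat G^*-f$ contradicts (a).

\medskip
{\bf Comparison.}
Let $t^*=\hat W^*(0)$, and let $\bar t$ be the supremum of the regular values $t<t^*$. The series $R$ and $S$ are bounded on $(0,\bar t)$, and thus they converge at $\bar t$.

We have $\hat W<\hat W^*$ for small $t$. At a first $t<\bar t$ where this fails, the two graphs would touch at some finite $\ell>0$. This contradicts (a), with $u=\hat W^*+\hat W$. Therefore $\hat W\leq\hat W^*$ up to $\bar t$.

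Suppose that $a>0$ at $\bar t$. Then $\bar t<t^*$, for otherwise (b) would give $\hat W=\hat W^*$, although only $\hat W$ decays exponentially. By continuity, the formulas of section \ref{seccurve} hold at $\bar t$, and $M(z_-)>0$ by (\ref{boundM}).

We also have $M(z_+)\neq0$. Otherwise $y(\tau)$ has a triple zero at $0$. Define $f$ by $f(x(s))\,x'(s)=\sum_j\kappa'(s+2jL)$. Then $f(x)+\frac n2f(-x)$ is odd in $\tau$, with poles of order at most 3 at $0$ and at most 1 at $L$. Its product with $y$ is holomorphic across the cut. As $f=O(x^{-2})$ and $f\neq0$, the function $\hat f$ contradicts (b), with $u=2\hat W$.

It follows that the Jacobian of $(E_0,E_1)$ with respect to $(B,L)$ is invertible at $\bar t$. Indeed, let a dot denote the derivative along a vector of its kernel. By (U), $x'\dot\phi-\phi'\dot x=0$. At $s=i\pi$ and $s=L+i\pi$, we have $x'=0$ and $\phi'\neq0$, because $M(z_\pm)\neq0$. Hence $\dot a=\dot b=0$, and the vector is zero.

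Thus $R$ and $S$ are analytic at $\bar t$. By Pringsheim's theorem they converge beyond $\bar t$, which contradicts its definition. We conclude that $a=0$ at $\bar t$, and the weights are non-generic.

They are dense if $\varrho<\varrho_c$, as we saw above. If $\varrho=\varrho_c$, the bound $\hat W\leq\hat W^*=O(\ell^{-2-\nu})$ excludes a density of order $|x|^{1-\nu}$, and they are dilute.
\hfill$\square$

\end{document}
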